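# Exact plateau of the quantum boomerang effect in a weakly interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disordered wire, a moving wave packet turns around and returns to its origin. Simulations [Phys. Rev. A **102**, 013303 (2020)] found that interactions interrupt this return at a distance that grows as the square of the coupling $g$. We derive this effect, with a controlled remainder, for a packet launched through an incoherent broadband cloud of bosons at weak disorder. The time-averaged center of mass settles at $\kappa(1+1/n_0)(g\rho\tau/\hbar)^2\ell$. Here $\rho$ is the density of the cloud, $n_0$ its occupation per mode, and $\ell$ and $\tau$ the scattering length and time. The constant $\kappa$ is an explicit Brownian average lying between 19.2 and 22.8. The plateau is established from times of order $g^{-1}\ln(1/g)$ to $g^{-2+\delta}$, for every $\delta>0$. The result covers both the Gross-Pitaevskii field and the quantum many-body dynamics.

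## I. INTRODUCTION

Interference between scattering paths localizes waves in a one-dimensional random potential, however weak the potential is [1]. One dynamical consequence is the quantum boomerang effect: the mean position of a packet with nonzero velocity advances by about a mean free path and then goes back to its starting point [2]. The effect has been observed with a kicked atomic gas [3].

Janarek, Delande, Cherroret and Zakrzewski [4] studied its fate in the Gross-Pitaevskii equation (GPE). They found numerically that the center-of-mass position (CMP) saturates at a distance proportional to $g^2$. They also found that this distance is fixed by the nonlinear energy $E_{\rm NL}$, through the empirical rule that the return stops at a break time $t_b\simeq2\pi\hbar/E_{\rm NL}$. Simulations of five bosons later gave a larger saturation value than mean-field theory [5]. To our knowledge, the plateau, its prefactor and its quantum correction have not been derived.

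We obtain all three for a packet that moves through a stationary speckle, that is, a cloud with random phases and a coherence length much shorter than $\ell$. This setting differs from that of Ref. [4], where the packet generates its own speckle. Its advantage is that the interaction can be controlled to all orders, well beyond $t_b$.

The mechanism is hopping between localized states. It is known for an external phonon bath [6] and, through scaling estimates, for interacting electrons [7]. A boomerang plateau caused by external noise was discussed in Ref. [8]. We use stationarity to bound the remainder of an expansion, as Lukkarinen and Spohn did for clean nonlinear waves [9]. Our graph analysis is related to that of sums over graphs of matrices [10].

Section II defines the model. Section III states and derives the main result, and Sec. IV compares it with the simulations. Two appendices contain the linear estimates and the all-order bound.

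## II. THE MODEL

Consider the GPE with a white-noise potential at weak disorder, $k_0\ell\gg1$. We measure lengths in units of $\ell$ and times in units of $\tau$. The field splits into envelopes $\psi_\pm$ with momenta near $\pm\hbar k_0$, which we express in units of $\sqrt{\rho/2}$. After forward scattering is absorbed in a phase, the usual envelope approximation gives

$$
i(\partial_t\pm\partial_x)\psi_\pm=\eta_\pm\psi_\mp+G\left(|\psi_\pm|^2+2|\psi_\mp|^2\right)\psi_\pm ,\qquad G=\frac{g\rho\tau}{2\hbar}. \tag{1}
$$

Here $\eta_+=\eta_-^*=\eta$ is a complex white noise with $\overline{\eta(x)\eta^*(x')}=\delta(x-x')/2$. The overbar denotes the disorder average, and $H$ denotes the linear Hamiltonian in Eq. (1). For $G=0$ the CMP has the tail [2]

$$
\langle x(t)\rangle_0\simeq 64\ln(t/4)/t^2 . \tag{2}
$$

Complex conjugation maps $(\eta,G)$ to $(-\eta^*,-G)$. Within Eq. (1), the CMP of any real initial envelope, including that of Ref. [4], is therefore even in $g$. We take $G>0$ to simplify the notation.

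The cloud has a coherence length $a\ll\ell$. Neglecting dispersion requires $k_0a^2\gg\ell$. We use $a$ as the space and time step of a split-step version of Eq. (1). This lattice, a nonlinear quantum walk similar to that of Ref. [11], is the model for which our statements are made.

Each site $x\in a\mathbb Z$ carries two bosonic modes $\sigma=\pm$, normalized by $[\psi_{x\sigma},\psi^\dagger_{x\sigma}]=1/n_0$, where $n_0=\rho a/2$ in physical units. We work on a ring with $N$ modes and take $N\to\infty$ first. In one step the system evolves for a time $a$ with the Hamiltonian $n_0Gh$, where

$$
h=\sum_x\left(\tfrac12\psi_{x+}^{\dagger2}\psi_{x+}^2+\tfrac12\psi_{x-}^{\dagger2}\psi_{x-}^2+2\psi^\dagger_{x+}\psi_{x+}\psi^\dagger_{x-}\psi_{x-}\right). \tag{3}
$$

It then undergoes the linear map $\psi\to S(a)\psi$, with

$$
S(a)=D(a)\exp\left[-i\sqrt{a/2}\begin{pmatrix}0&\eta_x\\ \eta_x^*&0\end{pmatrix}\right]. \tag{4}
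$$

The $\eta_x$ are independent and uniform on the unit circle, and $D(t)$ translates the component $\pm$ by $\pm t$. We write $S(t)=S(a)^{t/a}$. The projectors on the two directions are $P_\pm$, and $\sigma_z=P_+-P_-$.

The cloud is the stationary state $\varrho\propto[n_0/(n_0+1)]^{\hat N}$, with $\hat N$ the atom number. It obeys Wick's theorem, with on-site contractions

$$
\langle\psi^\dagger\psi\rangle=1,\qquad\langle\psi\psi^\dagger\rangle=\nu\equiv1+1/n_0 .
$$

The value $n_0=\infty$ is the Gross-Pitaevskii case. The $\psi_{x\sigma}$ are then independent complex Gaussian numbers, and commutators multiplied by $n_0$ become Poisson brackets.

We add one atom in a right-moving packet $\varphi$, for instance a Gaussian of any width. The initial state is

$$
\varrho_\varphi\propto\psi_\varphi^\dagger\varrho\,\psi_\varphi\propto\varrho\,\psi^\dagger_\varphi\psi_\varphi . \tag{5}
$$

For $n_0=\infty$, this gives the leading response to a small coherent amplitude $\varphi$ added to the cloud. The CMP $\langle x(t)\rangle$ is the disorder-averaged displacement of the excess density. At $G=0$ it is the usual boomerang curve.

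One symmetry will be used throughout. With $W_Q=e^{iQx\sigma_z}$ and $\eta^Q_x=e^{-2iQx}\eta_x$,

$$
S_\eta(t)\,W_Q=e^{-iQt}\,W_Q\,S_{\eta^Q}(t). \tag{6}
$$

Both $h$ and $\varrho$ are invariant under $W_Q$. The law of $\eta$ is invariant under $\eta\to\eta^Q$, translations and constant phase changes. Let $M$ be any random matrix that transforms like $S(t)$ under these operations. Then $\overline M D(-t)$ commutes with $\sigma_z$, with translations and with every $W_Q$. Hence

$$
\overline M=(c_+P_++c_-P_-)\,D(t) \tag{7}
$$

for two numbers $c_\pm$. In particular $\overline{S(t)}\to e^{-|t|/4}D(t)$ as $a\to0$, because only the unscattered path contributes.

## III. THE BOOMERANG EFFECT WITH INTERACTIONS

### A. Main result

As in Ref. [4], we average the CMP over long times. We use a smooth weight concentrated at $t\sim T$:

$$
X(T)=\frac1{T^2}\int_0^\infty t\,e^{-t/T}\langle x(t)\rangle\,dt . \tag{8}
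$$

To define the prefactor, let $w$ be a standard two-sided Brownian motion and set, for $s\ge0$,

$$
Y(x)=w(x)-\tfrac12\left(|x|-\tfrac s2\right)_+,\qquad p=\frac{e^Y}{\int e^Y},\qquad x_c=\int x\,p(x)\,dx . \tag{9}
$$

Write $\mathbb E_s$ for the corresponding average, and put

$$
V(s)=\mathbb E_s\,x_c^2,\qquad\kappa=\int_0^\infty e^{-s}V(s)\,ds . \tag{10}
$$

**Theorem.** *Fix $n_0\in(0,\infty]$ and $\delta>0$. Let $X(T)$ be any limit point of Eq. (8) as $a\to0$ at fixed $G$ and $T$, and let $X_0(T)$ be its value at $G=0$. If $G\to0$ and $T\to\infty$ with $T\le G^{-2+\delta}$, then*

$$
X(T)=\left[X_0(T)+4\nu\kappa\,G^2\right][1+o(1)] . \tag{11}
$$

*The result is independent of the packet $\varphi$, and*

$$
19.2<16\zeta(3)\le\kappa\le\tfrac{128}{7}\zeta(3)+\tfrac{256}{343}<22.8 . \tag{12}
$$

Equation (2) gives $X_0\simeq32\ln^2T/T^2$. Throughout the window $G^{-1}\ln(1/G)\ll T\le G^{-2+\delta}$, the CMP therefore stays at

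$$
\boxed{\;\langle x\rangle_{\rm plateau}=\kappa\left(1+\frac1{n_0}\right)\left(\frac{g\rho\tau}{\hbar}\right)^2\ell\;} \tag{13}
$$

in physical units.

### B. The CMP as a norm

On number-conserving observables of zero mean, define

$$
(f,f')=\frac1{\nu N}\,\overline{{\rm Tr}\,\varrho f^\dagger f'} .
$$

Wick polynomials of different degrees are orthogonal. A quadratic observable $B={:}\psi^\dagger\mathsf B\psi{:}$ has $\|B\|^2={\rm tr}\,\mathsf B^\dagger\mathsf B$, where ${\rm tr}=N^{-1}\overline{\rm Tr}$ on one-particle matrices.

The Heisenberg evolution $\mathcal U(t)$ is unitary because $\varrho$ is stationary. One step is

$$
\mathcal U(a)=e^{aGA}\,\mathcal U_0(a),\qquad Af=in_0[h,f],
$$

where the linear evolution $\mathcal U_0$ preserves the Wick degree.

Let $J=\psi^\dagger\sigma_z\psi$ be the total current, and let $\mathsf K_t$ be the kernel of the quadratic Wick component of $\mathcal U(t)J$. By Eq. (5), the mean velocity of the excess density is $\langle\varphi|\overline{\mathsf K_t}|\varphi\rangle$. Equation (7) and reflection symmetry give

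$$
\overline{\mathsf K_t}=C(t)\sigma_z,\qquad C(t)=(J,\mathcal U(t)J).
$$

Thus $\langle x(t)\rangle$ is the time integral of $C$, for every $\varphi$. It is also the linear response of the whole cloud to an imbalance between the two directions.

Introduce $R=a\sum_{t\ge0}e^{-t/T}\mathcal U(t)$, which has norm at most $T+a$, and its noninteracting version $R_0$. Expanding the square gives, for any $f$,

$$
\frac2{T^3}\|R^2f\|^2=a\sum_{s\ge0}\left(1+\frac sT\right)e^{-s/T}\,{\rm Re}\,(f,\mathcal U(s)f)+O(a). \tag{14}
$$

Integrating Eq. (8) by parts produces the same weight. Hence

$$
X(T)=2T^{-3}\|R^2J\|^2+O(a). \tag{15}
$$

From now on we drop the $O(a)$ terms, and upper bounds refer to $\limsup_{a\to0}$. The symbol $\lesssim$ hides constants that depend only on $n_0$ and on the order of the expansion.

### C. Expansion in the interaction strength

Wick ordering changes $h$ by a constant and a multiple of $\hat N$, neither of which affects $A$. Consider a term of $Af$ in which $r$ creation and $r'$ annihilation operators of $h$ are contracted with $f$. Its coefficient is proportional to

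$$
n_0(\nu^{r'}-\nu^{r}), \tag{16}
$$

which tends to $r'-r$ as $n_0\to\infty$ and vanishes for $r=r'$. A vertex therefore absorbs one, two or three legs. It never absorbs just one $\psi$ and one $\psi^\dagger$.

On the kernel of $f$, a vertex only identifies or duplicates site indices. These operations do not increase the $\ell^2$ norm. So $A$ is bounded on polynomials of fixed degree, uniformly in $a$ and $N$.

On such polynomials the resolvent identity reads $R=R_0+GRAR_0+O(a)$. Iterating it gives

$$
R^2J=\sum_{n=0}^{m}G^nf_n+G^{m+1}\left(RAf_m+R^2Ag_m\right), \tag{17}
$$

where

$$
g_n=(R_0A)^nR_0J,\qquad f_n=\sum_{j=0}^n(R_0A)^jR_0^2(AR_0)^{n-j}J .
$$

A naive estimate costs a factor $GT$ per order and fails at the break time. The following bound, proved in Appendix B, reduces the cost to $G\sqrt T$.

**Proposition.** *Let $B$ be $R_0J$ or $R_0^2J$, let $T\ge1$, and let each $p_i$ be 1 or 2. Then*

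$$
\|R_0^{p_n}A\cdots R_0^{p_1}AB\|\lesssim T^{\,p_1+\dots+p_n-n/2}\,\|B\| . \tag{18}
$$

Appendix A shows that $\|g_0\|\lesssim1$ and $\|f_0\|=o(T)$. It follows that $\|g_n\|\lesssim T^{n/2}$ and $\|f_n\|\lesssim T^{n/2+1}$. We now multiply Eq. (17) by $T^{-3/2}$ and estimate its terms.

- The remainder is $\lesssim G\,T^{1/2}(G^2T)^{m/2}$. This is $o(G)$ for $m>2/\delta$.
- A term with $n\ge2$ is $\lesssim G(G^2T)^{(n-1)/2}=o(G)$.
- The first-order term is $G(R_0Af_0+R_0^2F)$, with $F=Ag_0$. Its first part contributes $\lesssim G\|f_0\|/T=o(G)$.

By Eq. (16), $F$ is purely quartic, so $R_0^2F$ is orthogonal to $f_0$. Therefore

$$
\sqrt{X}=\left(X_0+2G^2T^{-3}\|R_0^2F\|^2\right)^{1/2}+o(G). \tag{19}
$$

### D. Height of the plateau

Let $\mathsf B$ be the Hermitian kernel of $g_0=R_0J$. Appendix B establishes two facts about $\|R_0^2F\|^2$ as $a\to0$. The last term of Eq. (3) drops out, and the four lines joining the two vertices can be averaged independently.

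The remaining part of $F$ is

$$
i\sum_{x\sigma}{:}\,\psi_{x\sigma}^{\dagger2}\,\psi_{x\sigma}(\mathsf B\psi)_{x\sigma}\,{:}+{\rm h.c.}
$$

Let $u,b,b',\mu$ be the coefficients $c_+$ in Eq. (7) for $S(s)$, $\mathsf BS(s)$, $S(s)\mathsf B$ and $\mathsf BS(s)\mathsf B$, respectively. Contracting the displayed term with its adjoint gives $2u^2(u\mu+bb')$. Contracting it with itself gives $-4u^2bb'^*$. Left movers contribute equally. In Eq. (14) we may thus use

$$
(F,\mathcal U_0(s)F)\to4\nu\,{\rm Re}\left[u^3\mu+u^2bb'-2u^2bb'^*\right]. \tag{20}
$$

The factor $\nu$ comes from two contractions $\langle\psi\psi^\dagger\rangle$, divided by the $\nu$ in the scalar product. Since $u=e^{-s/4}$ and $\|g_0\|\lesssim1$, expression (20) is $O(e^{-s/2})$ uniformly in $T$. We can therefore take $T\to\infty$ under the integral.

In this limit $\mathsf B\phi_j=(x_j-x)\phi_j$, where $\phi_j$ is an eigenfunction of $H$ and $x_j$ is its center of mass (Appendix A 2). Insert the eigenfunction expansion and use Eq. (A1). The energy integral forces the two ends of each line to be a distance $s$ apart, and we place them at $\pm s/2$. Since $\mathbb E_sx_c=0$,

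$$
b=-\frac{su}2,\qquad b'=\frac{su}2,\qquad\mu=u\left[V(s)-\frac{s^2}4\right].
$$

The terms in $s^2$ cancel in Eq. (20), leaving $4\nu e^{-s}V(s)$. Equation (14) then gives $2T^{-3}\|R_0^2F\|^2\to4\nu\kappa$. With Eq. (19), this proves Eq. (11).

### E. Bounds on the prefactor

For $s=0$, $x_c$ is the Pitman estimator of the point where the drift of $Y$ changes sign. It has the least mean square error among translation-equivariant estimators, including randomized ones. Rubin and Song [12] proved that this error is $V(0)=16\zeta(3)$.

Given $Y$ with $s=0$ and an independent Brownian motion $w'$, form

$$
\tilde Y(x)=\tfrac12\left[Y(x+\tfrac s2)+Y(x-\tfrac s2)\right]+\tfrac12\left[w'(x+\tfrac s2)-w'(x-\tfrac s2)\right].
$$

The increments of its noise have the flat spectrum $\cos^2(ks/2)+\sin^2(ks/2)=1$. Up to an additive constant, $\tilde Y$ therefore has the law in Eq. (9). Its center of mass is another equivariant estimator of the same point, so $V(s)\ge V(0)$.

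For the upper bound we use Girsanov's formula. The law in Eq. (9) is $e^{s/8}$ times the geometric mean of the two $s=0$ laws centered at $\pm s/2$. Bounding the geometric mean by the arithmetic mean gives

$$
V(s)\le e^{s/8}\left[V(0)+s^2/4\right].
$$

Integrating both bounds against $e^{-s}$ proves Eq. (12).

## IV. SCALING OF THE INTERACTING BOOMERANG EFFECT

### A. Break time

For a Gaussian speckle, the nonlinear energy of Ref. [4] is $E_{\rm NL}=2g\rho$. In the Gross-Pitaevskii case, Eq. (13) becomes

$$
\langle x\rangle_{\rm plateau}=\frac\kappa4\left(\frac{E_{\rm NL}\tau}\hbar\right)^2\ell,\qquad4.8<\frac\kappa4<5.7 .
$$

This is single-parameter scaling with no adjustable constant. Reference [4] defines $t_b$ by equating the plateau to Eq. (2), and sets $E_b=2\pi\hbar/t_b$. With this definition,

$$
\frac{E_b}{E_{\rm NL}}=\frac\pi8\sqrt{\frac{\nu\kappa}{\ln(t_b/4\tau)}} . \tag{21}
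$$

The plane-wave example of Ref. [4] has $E_{\rm NL}\tau/\hbar\simeq0.11$. For this value and $\nu=1$, Eq. (21) gives a ratio between 1.07 and 1.20, close to the empirical rule $E_b\simeq E_{\rm NL}$. The comparison is only indicative, because the initial states differ.

In our regime the rule is not asymptotically exact. It would give a plateau of order $g^2\ln(1/g)$, whereas Eq. (13) has no logarithm. The meaning of $t_b$ also changes. It is the time at which the noninteracting tail falls below the plateau. The expansion around the localized dynamics is governed by $G^2T$, which is still small at $t_b$.

### B. Beyond the mean-field approximation

Reference [4] asked whether the incomplete return survives in the many-body problem. In the present model it does, at every occupation $n_0$. At fixed $g\rho$, quantum fluctuations raise the plateau by exactly $1+1/n_0$. The correction has the same sign as the few-boson effect seen in Ref. [5].

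## V. CONCLUSION

For a packet in a broadband cloud, we have shown that weak interactions leave a nonzero boomerang plateau. We have obtained its $g^2$ law, its prefactor and its quantum enhancement, and Eq. (11) describes the crossover from the noninteracting tail.

The result has definite limits. It concerns the lattice envelope model, with $a\to0$ taken before $G\to0$. It does not cover an isolated self-interacting packet, whose speckle has a narrow spectrum. It also does not determine the CMP at infinite time. At $T\sim G^{-2}$ the expansion parameter reaches order one, and successive hops between localized states must be resummed.

## APPENDIX A: THE NONINTERACTING PROBLEM

### 1. Continuum limit and eigenfunctions

We use two known properties of the linear problem.

The first is the diffusion approximation with frequency decorrelation [13]. Let $aQ_1,\dots,aQ_k$ be fixed and pairwise distinct modulo $\pi$. The propagators built from $\eta^{Q_1},\dots,\eta^{Q_k}$ then converge jointly in law to $e^{-iH_1t},\dots,e^{-iH_kt}$, where the $H_i$ are independent copies of $H$. The convergence is strong and locally uniform in $t$, so it extends to products.

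Indeed, the partial sums of $\sqrt{a/2}\,\eta^{Q_i}_x$ converge to independent complex Brownian motions. The transfer matrices, and hence the resolvents, converge with them. Unitarity then gives convergence of the propagators.

The second property is that $H$ has pure point spectrum, with eigenfunctions shaped like the exponential of a Brownian motion with drift [14,15]. Let $p_j=|\phi_j|^2$, summed over both components. For a functional $\Phi$ of this density,

$$
\overline{\sum_j\delta(E-E_j)\,\phi_{j+}(\tfrac s2)\,\phi^*_{j+}(-\tfrac s2)\,\Phi(p_j)}=\frac{e^{iEs-s/4}}{2\pi}\,\mathbb E_s\Phi(p). \tag{A1}
$$

We recall the derivation to fix the constants. A solution carrying no current can be written as $\phi_+=\phi_-^*=e^{Y/2+i\alpha}$. Itô's formula gives

$$
dY=\tfrac12dx+dw,\qquad d\alpha=E\,dx+\tfrac12dw',
$$

with independent Brownian motions $w$ and $w'$.

Take an interval ending at $L$, with uniform boundary phases. The density of eigenvalues is $\partial_E\alpha(L)/\pi=\pi^{-1}\int e^{Y-Y(L)}dx$. This factor cancels the normalization of the eigenfunction and leaves the weight

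$$
\exp\left[\tfrac12Y(\tfrac s2)+\tfrac12Y(-\tfrac s2)-Y(L)\right].
$$

By Girsanov's formula, the weight changes the drift to $0$ on $[-s/2,s/2]$ and to $-1/2$ beyond. It also produces a factor $e^{-s/8}$. The phase $\alpha$ contributes $e^{iEs-s/8}$. Letting the ends recede gives Eq. (A1); the passage to infinite volume is treated in Ref. [15].

### 2. Localization estimates

Let $I$ and $I'$ be unit intervals a distance $d$ apart. Equation (A1) at $s=0$, with $\mathbb E_0e^{Y(d)/2}=e^{-d/8}$, gives

$$
\overline{\sum_j\delta(E-E_j)\,\|1_I\phi_j\|\,\|1_{I'}\phi_j\|}\lesssim e^{-d/8}.
$$

Take a fixed smooth packet $\varphi$ of compact support. Its components with $|E_j|<\Lambda$ contribute $O(\Lambda e^{-d/8})$ to $\overline{\|1_{|x|>d}S(t)\varphi\|}$. The other components have mean square norm $O(1/\Lambda)$, because $\overline{S(t)}=e^{-|t|/4}D(t)$ implies Lorentzian energy tails. We choose $\Lambda=e^{d/12}$.

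By Eq. (6), the mean density from $\varphi$ is the convolution of $|\varphi|^2$ with the mean density from a point source. Hence, uniformly in $t$,

$$
\sum_{|x-y|>d}\overline{|S_{xy}(t)|^2}\lesssim e^{-d/24}\qquad(y\text{ fixed}). \tag{A2}
$$

In particular, the mean square displacement is bounded. The spectral measure $\lambda$ of the noninteracting $C(t)$ thus satisfies $\int\omega^{-2}d\lambda<\infty$. In this representation $R_0$ is multiplication by $(T^{-1}-i\omega)^{-1}$. Dominated convergence shows that $g_0$ converges in norm as $T\to\infty$ and that $\|f_0\|/T\to0$.

Finally, $\sigma_z=i[H,x]$ gives

$$
\mathsf B\phi_j=\frac{i(H-E_j)}{T^{-1}-i(H-E_j)}\,x\phi_j\;\longrightarrow\;(x_j-x)\phi_j .
$$

### 3. Lines with insertions

Let $M$ be a product of $k$ propagators $S(t_i)$ in the same disorder and of free factors $P_\pm D(s_l)$. Let $t=\sum t_i+\sum s_l$. Its coefficients in Eq. (7) obey

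$$
|c_\pm|\lesssim\exp\left[-c\,\Big(|t|-\sum_l|s_l|\Big)_+\right], \tag{A3}
$$

where $c>0$ depends only on $k$.

To prove this, write $c_\pm=2\,{\rm tr}[P_\pm D(-t)M]$. Multiply each $S_{xy}(t_i)$ by $\chi((x-y)/d)$, where $\chi$ is smooth, equal to 1 on $[-1,1]$ and zero outside $[-2,2]$. The truncated matrix is a superposition of unitary conjugates of $S$, so its operator norm is $O(1)$.

By Eq. (A2) and the Cauchy-Schwarz inequality, each truncation changes the trace by $O(e^{-d/48})$. The fully truncated trace vanishes when $2kd+\sum|s_l|<|t|$. Choosing $d=(|t|-\sum|s_l|)/3k$ proves Eq. (A3).

If $M$ also contains one or two factors $\mathsf B$, the Cauchy-Schwarz inequality gives $|c_\pm|\le2\|B\|$ or $|c_\pm|\le2\|B\|^2$, respectively.

## APPENDIX B: BOUND AT ALL ORDERS

### 1. Graphs

We first take all $p_i=1$. Expand the square of the norm in Eq. (18) by Wick's theorem. It is a finite sum of graphs whose nodes are ordered as

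$$
B,\;1,\dots,n,\;n',\dots,1',\;B' .
$$

The $2n$ vertices have four legs each. They carry times $t_1\ge\dots\ge t_n\ge0$ and $t_{1'}\ge\dots\ge t_{n'}\ge0$, summed with weight $a^{2n}e^{-(t_1+t_{1'})/T}$.

A line between two nodes is a propagator $S$ over their time difference. The nodes $B$ and $B'$ have two legs and sit at times $t_1$ and $t_{1'}$. We regard them as factors $\mathsf B$ inserted on lines.

By Eq. (16), every vertex has a line to an earlier node and a line to a later node. The graph is therefore connected. It also has no cut vertex, meaning no vertex $v$ at which it splits into two pieces. To see this, note that every node lies on an ordered path from $B$ to $B'$. The two pieces must then contain $B$ and $B'$, respectively, and consist of the nodes before and after $v$. By number conservation, $v$ would absorb exactly one $\psi$ and one $\psi^\dagger$, which Eq. (16) excludes.

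### 2. Factorization of the disorder average

Every vertex has two incoming and two outgoing lines. Hence a closed path runs once through every line and twice through every vertex. The graph is the trace of the product of matrices along this path, with the two passages through each vertex $v$ constrained to the same site.

We impose the constraint by inserting $e^{iq_vx}$ at one passage and $e^{-iq_vx}$ at the other, and averaging over $aq_v\in[-\pi,\pi]$. Similarly, the trace is the average of $\langle\varphi|W_{q_0}^\dagger\cdots W_{q_0}|\varphi\rangle$ over $aq_0$ and over the direction of a smooth packet $\varphi$. All integrands are bounded at fixed $T$. We may thus fix generic values of the $aq$'s as $a\to0$.

Now move $W_{q_0}$ along the path. A passage from direction $\sigma$ to direction $\sigma'$ changes $W_Q$ into $W_{Q'}$, with $\sigma'Q'=\sigma Q\pm q_v$. By Eq. (6), a line $e$ of duration $t_e$ is then evaluated in the disorder $\eta^{Q_e}$ and acquires a phase $e^{-iQ_et_e}$. Each $Q_e$ is an integer combination of the $q$'s. By Appendix A 1, the remaining product converges, with independent disorder for distinct combinations.

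The parity of the coefficient of $q_v$ flips at every passage through $v$. Two lines therefore have equal parities exactly when the path between them visits each vertex twice or not at all. This means that removing the two lines disconnects the graph. We say that such lines belong to the same class.

*Graphs containing the last term of Eq. (3) vanish.* If the final frequency differs from $q_0$, the overlap with $\varphi$ oscillates on the scale $a$ and tends to zero. Otherwise, let $v$ be such a vertex, and let $Q$ and $Q'$ be the frequencies of its two right-moving legs. Momentum conservation makes the total phase at $v$ equal to $e^{\pm2i(Q-Q')t_v}$. The two lines cannot be in the same class, since $v$ would then be a cut vertex. The phase thus oscillates on the scale $a$, while its prefactor converges locally uniformly. The sum over $t_v$ tends to zero.

*All other graphs factorize.* The second passage through a vertex now undoes the frequency shift of the first. The phases cancel, and lines in the same class have equal $Q_e$. The graph has the same limit as the trace with no site constraints and with one independent disorder for each class. For $n=1$, each of the four lines is a class by itself, as used in Eq. (20).

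### 3. Summation over times

Choose a minimal set $\mathcal X$ of vertices that is joined to the rest of the graph by exactly two lines. If there is none, take all the vertices. We call $\mathcal X$ a block. It has at least two vertices, because there is no cut vertex.

Split $\mathcal X$ into two nonempty parts. The number of lines leaving each part is even, and it is at least four by minimality. At most two lines leave $\mathcal X$, so at least three join the two parts. This has two consequences.

1. Every internal line of $\mathcal X$ is alone in its class and can be averaged separately.
2. The internal lines with no factor $\mathsf B$ still connect $\mathcal X$, since there are only two such factors.

The closed path crosses $\mathcal X$ in one stretch. By Eq. (7), averaging the internal lines replaces this stretch by a number times $P_\pm D(s)$. Here $|s|\le\Delta_{\mathcal X}$, where $\Delta_{\mathcal X}$ is the largest time difference within the block.

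We merge this factor and the two adjacent lines into a single line, and repeat. No cut vertex is created. The procedure partitions the $2n$ vertices into at most $n$ blocks.

In each block, apply Eq. (A3) along a spanning tree that avoids $\mathsf B$. The block contributes a factor $\lesssim e^{-cy_{\mathcal X}}$, where

$$
y_{\mathcal X}=\Big(\Delta_{\mathcal X}-\sum_{\mathcal X'}\Delta_{\mathcal X'}\Big)_+ ,
$$

and the sum runs over the earlier blocks inserted directly on its internal lines. By induction, every $\Delta_{\mathcal X}$ is at most the sum of all the $y$'s. Including the two factors $\mathsf B$, the graph is therefore bounded by

$$
\text{const}\times\|B\|^2\exp\Big(-\frac cn\sum_{\mathcal X}\Delta_{\mathcal X}\Big).
$$

The time weight is at most $\prod_ve^{-t_v/(nT)}$. Within each block, the relative times integrate to a constant and the common time gives a factor $O(T)$. The squared norm is thus $\lesssim T^n\|B\|^2$.

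Each $p_i=2$ inserts an extra factor of at most $t_1t_{1'}$, which multiplies the bound by $O(T^2)$. This proves Eq. (18).
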